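\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of low regularity well-posedness
for two fifth-order KdV type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Chen, Li, Miao and Wu showed that the Kawahara
equation is locally well-posed in $H^s(\R)$ for $s>-\frac74$, and that the
modified Kawahara equation is locally well-posed for $s\ge-\frac14$. We give
a short proof of both theorems. It rests on one $L^2$ estimate for the
product of two waves, obtained by factoring a biquadratic polynomial. The
bilinear and the trilinear estimate in Bourgain spaces then each follow from
one pointwise inequality between frequency weights. No dyadic decomposition,
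Strichartz estimate, maximal function estimate or interpolation is used.

\vspace{.2in}\noindent{\bf AMS (MOS) Numbers:} 35Q53, 35B30

\vspace{.1in}\noindent{\bf Keywords:} Kawahara equation, modified Kawahara
equation, Bourgain spaces, local well-posedness

\section{Introduction}

We study the initial-value problems (IVP) for the Kawahara equation
\begin{equation}\label{kawa}
\begin{cases}
u_t+uu_x+\alpha u_{xxx}+\beta u_{xxxxx}=0,& x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
and for its modified version
\begin{equation}\label{mkawa}
\begin{cases}
u_t+u^2u_x+\alpha u_{xxx}+\beta u_{xxxxx}=0,& x,t\in\R,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
The coefficients $\alpha\in\R$ and $\beta\in\R\setminus\{0\}$ are arbitrary,
and the data may lie in Sobolev spaces of negative order. Equations of this
kind describe long water waves with surface tension and certain waves in
plasmas \cite{Ka}.

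\vspace{.1in}
The theory for rough data builds on the work of Bourgain \cite{Bou} and of
Kenig, Ponce and Vega \cite{KPV96} on the KdV equation. Cui, Deng and Tao
\cite{CDT} solved \eqref{kawa} in $H^s$ for $s>-1$, and Wang, Cui and Deng
\cite{WCD} reached $s\ge-\frac75$. Chen, Li, Miao and Wu \cite{CLMW} obtained
$s>-\frac74$ for \eqref{kawa} and $s\ge-\frac14$ for \eqref{mkawa}. They
estimated dyadic blocks by the multiplier method of Tao \cite{Tao} and summed
the blocks case by case. Jia and Huo \cite{JH} found the range $s>-\frac74$
independently; see also \cite{YL,YLY}. Chen and Guo \cite{CG} corrected one
of the block estimates of \cite{CLMW}, noting that the range of $s$ is
unaffected. With modified function spaces they reached $s=-\frac74$, and
Kato \cite{K11} reached $s\ge-2$. More recently Yan, Wang and Yan \cite{YWY}
gave a proof of the bilinear estimate for $s>-\frac74$ without dyadic sums.
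It quotes several linear and bilinear Strichartz estimates and treats six
frequency regions, four of which split again in three according to the
largest modulation.

\vspace{.1in}
Our aim is an elementary proof of the two theorems of \cite{CLMW}. The spaces
$X^I_{s,b}$ and the notion of solution are recalled in Section 2.

\begin{thm}\label{major}
For every $s>-\frac74$ there is $b\in(\frac12,1)$ with the following
property. Given $u_0\in H^s(\R)$, there is $T=T(\|u_0\|_{H^s})>0$ such that
\eqref{kawa} has exactly one solution
\[
u\in X^{[0,T]}_{s,b}\subset C([0,T];H^s(\R)).
\]
On each ball of $H^s(\R)$ the time $T$ can be chosen uniformly, and the map
$u_0\mapsto u$ is Lipschitz into $X^{[0,T]}_{s,b}$.
\end{thm}

\begin{thm}\label{major2}
For every $s\ge-\frac14$ the same conclusions hold for \eqref{mkawa}.
\end{thm}

The only estimates we quote are the standard linear ones in
Proposition~\ref{linear}. All the dispersion is contained in
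Lemma~\ref{fund}, which bounds the product of two waves in $L^2$ with either
of two weights. The two weights are known in some form. The first comes from
Gr\"unrock's bilinear estimates \cite{G05,G10}; for the Kawahara equation see
\cite{YL} and \cite[Lemma 2.6]{YWY}. The second gains $\frac34$ of a
derivative, and versions of it for dyadic pieces appear in \cite{CG} and
\cite[Lemma 2.1]{K13}. We prove both from scratch, starting from the
Cauchy--Schwarz argument of \cite{KPV96}. The use of the resonance function
goes back to \cite{Bou}, and splitting a quadrilinear form into two products
is an idea of \cite{Tao} that is also used in \cite{CLMW}.

The simplification comes from three observations. The second weight can be
chosen so that the estimate holds at all frequencies, with no localization.
The sum of the two weights satisfies the single inequality \eqref{point},
which does not involve the modulations and takes a few lines to check. For
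the cubic equation, if the frequencies are paired so that the sum of a pair
is as large as possible, then the second weight alone reaches the endpoint
$s=-\frac14$, with no cases at all.

\section{Linear and bilinear estimates for the Kawahara equation}

Put $p(\xi)=-\beta\xi^5+\alpha\xi^3$ and $\jb{\xi}=1+|\xi|$, and let $W(t)$
be the Fourier multiplier with symbol $e^{itp(\xi)}$. We write $A\lesssim B$
when $A\le CB$ with $C$ depending only on $\alpha$, $\beta$ and the exponents
in use. The Bourgain space $X_{s,b}$ has the norm
\[
\|u\|_{X_{s,b}}
=\big\|\jb{\xi}^s\jb{\tau-p(\xi)}^b\,\widehat u(\xi,\tau)\big\|_{L^2(\R^2)}.
\]
For a compact time interval $I$, let $X^I_{s,b}$ be the Banach space of
restrictions to $\R\times I$, normed by the infimum over all extensions. If
$b>\frac12$, it embeds continuously in $C(I;H^s)$.

Let $q=2$ for \eqref{kawa} and $q=3$ for \eqref{mkawa}. In integral form the
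two problems read
\begin{equation}\label{duh}
u=W(t)u_0-{\cal D}(u),\qquad
{\cal D}(u)=\frac1q\int_0^tW(t-t')\,\partial_x(u^q)(t')\,dt'.
\end{equation}
We solve \eqref{duh} with the help of the next two propositions. The first
holds for any real symbol $p$; see Ginibre, Tsutsumi and Velo
\cite[Lemma 2.1]{GTV}.

\begin{prop}\label{linear}
Let $s\in\R$, $0\le c<\frac12<b\le1-c$ and $I=[0,T]$ with $0<T\le1$. There is
$C_0$, independent of $T$, such that
\begin{gather*}
\|W(t)u_0\|_{X^I_{s,b}}\le C_0\|u_0\|_{H^s},\\
\Big\|\int_0^tW(t-t')F(t')\,dt'\Big\|_{X^I_{s,b}}
\le C_0T^{1-b-c}\|F\|_{X_{s,-c}}.
\end{gather*}
The integral is the usual one for $F\in L^2_tH^s_x$ and is extended by
density.
\end{prop}

\begin{prop}\label{bil}
Let $\frac3{10}\le c<\frac12<b$ and $s\ge-\frac{1+5c}2$. Then
\[
\|\partial_x(u_1u_2)\|_{X_{s,-c}}\lesssim\|u_1\|_{X_{s,b}}\|u_2\|_{X_{s,b}}.
\]
\end{prop}

We prove Proposition~\ref{bil} in Section 4, and its cubic counterpart in
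Section 5. Both have the form
\begin{equation}\label{multi}
\|\partial_x(u_1\cdots u_q)\|_{X_{s,-c}}
\lesssim\prod_{j=1}^q\|u_j\|_{X_{s,b}},
\end{equation}
with the following meaning. Let $\Pi_L$ be the Fourier cutoff to
$|\xi|\le L$. Since $b>\frac12$, we have
$\widehat{\Pi_Lu_j}\in L^1\cap L^2$, so the product of the $\Pi_Lu_j$ is an
ordinary one. We prove \eqref{multi} for such functions, and then define
$\partial_x(u_1\cdots u_q)$ as the limit of
$\partial_x(\Pi_Lu_1\cdots\Pi_Lu_q)$ in $X_{s,-c}$. As $\Pi_L$ acts at fixed
time, both $\partial_x(u^q)$ and ${\cal D}(u)$ depend, on $I=[0,T]$, only on
the restriction of $u$ to $I$.

A solution is a function $u\in X^I_{s,b}$ with $u(0)=u_0$ that satisfies the
equation in the sense of distributions. This is equivalent to \eqref{duh},
because a solution of the linear equation in $C(I;H^s)$ is determined by its
initial value. The usual contraction argument now applies; we include it for
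completeness.

\begin{lemma}\label{contr}
Let $0\le c<\frac12$ and $b=\frac34-\frac c2$. If \eqref{multi} holds, then
the equation of degree $q$ satisfies the conclusions of Theorem~\ref{major}
for these $s$ and $b$.
\end{lemma}

\begin{proof}
We have $\frac12<b<1$ and $\theta:=1-b-c>0$. Let $\|\cdot\|$ be the norm of
$X^{[0,T]}_{s,b}$, where $T\le1$. Factor $u^q-v^q$, apply
Proposition~\ref{linear} and \eqref{multi} to extensions of $u$, $v$ and
$u-v$, and take the infimum. This gives
\begin{equation}\label{lip}
\|{\cal D}(u)-{\cal D}(v)\|
\le C_1T^\theta\max(\|u\|,\|v\|)^{q-1}\|u-v\|.
\end{equation}
Given $a>0$, choose $T\le1$ with $C_1T^\theta(2C_0a)^{q-1}\le\frac12$. If
$\|u_0\|_{H^s}\le a$, the right side of \eqref{duh} maps the ball
$\|u\|\le2C_0a$ into itself and is a $\frac12$-contraction there. Its fixed
point is a solution. By \eqref{lip}, two such fixed points satisfy
$\|u-v\|\le2C_0\|u_0-v_0\|_{H^s}$.

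Now let $u,v\in X^{[0,T]}_{s,b}$ be any two solutions with the same data.
Restriction to a subinterval does not increase the norms. Hence \eqref{lip}
on $[0,\delta]$ gives $u=v$ there, for some $\delta>0$ that depends only on
the norms of $u$ and $v$ on $[0,T]$. The equation and the norms are invariant
under time translation, so finitely many steps of length at most $\delta$
give $u=v$ on $[0,T]$. In particular real data give real solutions, since
$\bar u$ is then a solution too.
\end{proof}

For $s>-\frac74$ the number $c=\max(\frac3{10},-\frac{1+2s}5)$ is less than
$\frac12$ and satisfies $s\ge-\frac{1+5c}2$. Thus Theorem~\ref{major} follows
from Proposition~\ref{bil} and Lemma~\ref{contr}.

\section{Fundamental estimate on products of two waves}

Let $\Gamma_r$ be the set of $(\xi_j,\tau_j)_{j=1}^r$ with
$\sum\xi_j=\sum\tau_j=0$, carrying Lebesgue measure in any $r-1$ of the
pairs. Write $\lambda_j=\tau_j-p(\xi_j)$. Since $p$ is odd, Plancherel's
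theorem and duality reduce \eqref{multi} to
\begin{equation}\label{dual}
\int_{\Gamma_{q+1}}
\frac{|\xi_{q+1}|\,K^{-s}}
{\jb{\lambda_1}^b\cdots\jb{\lambda_q}^b\jb{\lambda_{q+1}}^c}
\prod_{j=1}^{q+1}f_j(\xi_j,\tau_j)
\lesssim\prod_{j=1}^{q+1}\|f_j\|_{L^2}
\end{equation}
for nonnegative $f_j$, where
\[
K=\frac{\jb{\xi_1}\cdots\jb{\xi_q}}{\jb{\xi_{q+1}}}\ge1.
\]
Because $K\ge1$, it is enough to prove \eqref{dual} for the smallest $s$ in
question.

The modulations will be handled by one inequality. For $0\le\gamma\le b$ and
real $\lambda_1,\dots,\lambda_r$,
\begin{equation}\label{swap}
\frac{\jb{\lambda_1+\dots+\lambda_r}^\gamma}
{\jb{\lambda_1}^b\cdots\jb{\lambda_{r-1}}^b\jb{\lambda_r}^\gamma}
\lesssim\sum_{k=1}^r\ \prod_{j\ne k}\jb{\lambda_j}^{-b}.
\end{equation}
Indeed, if $|\lambda_k|$ is the largest, then
$\jb{\lambda_r}^{b-\gamma}\le\jb{\lambda_k}^{b-\gamma}$ and
$\jb{\sum\lambda_j}\le r\jb{\lambda_k}$, so the $k$th term suffices.

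Fix $R\ge1$ with $|\beta|R^2\ge6|\alpha|$. For $\xi_1+\xi_2+\xi_3=0$ put
\[
N=\max_j|\xi_j|,\qquad n=\min_j|\xi_j|,\qquad
h=p(\xi_1)+p(\xi_2)+p(\xi_3).
\]
On $\Gamma_3$ the resonance function $h$ equals
$-(\lambda_1+\lambda_2+\lambda_3)$.

\begin{lemma}\label{alg}
If $N\ge R$ and $\{i,j,k\}=\{1,2,3\}$, then
\[
|h|\gtrsim nN^4,\qquad
|p'(\xi_i)-p'(\xi_j)|\gtrsim N^2|\xi_k|\,|\xi_i-\xi_j|.
\]
\end{lemma}

\begin{proof}
We have
\begin{gather*}
h=\xi_1\xi_2\xi_3\big(3\alpha-\tfrac52\beta(\xi_1^2+\xi_2^2+\xi_3^2)\big),\\
p'(\xi_i)-p'(\xi_j)
=-\xi_k(\xi_i-\xi_j)\big(3\alpha-5\beta(\xi_i^2+\xi_j^2)\big).
\end{gather*}
Since $\xi_i^2+\xi_j^2\ge\frac12N^2$ and $3|\alpha|\le\frac12|\beta|N^2$, the
last factor in each line has modulus at least $2|\beta|N^2$. Also
$|\xi_1\xi_2\xi_3|\ge\frac12nN^2$.
\end{proof}

We come to the main estimate. Define
\[
\omega(\xi)=|\xi|^{1/2}\jb{\xi}^{1/4}.
\]
For a weight $w\ge0$ and nonnegative $f,g\in L^2(\R^2)$, let
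\[
B_{w,\gamma}(f,g)(\xi,\tau)=\int_{\R^2}w(\xi_1,\xi_2)\,
\frac{f(\xi_1,\tau_1)\,g(\xi_2,\tau_2)}
{\jb{\lambda_1}^b\jb{\lambda_2}^\gamma}\,d\xi_1d\tau_1,
\]
where $\xi_2=\xi-\xi_1$ and $\tau_2=\tau-\tau_1$.

\begin{lemma}\label{fund}
Let $b>\frac12$. Then
$\|B_{w,\gamma}(f,g)\|_{L^2}\lesssim\|f\|_{L^2}\|g\|_{L^2}$ in each of the
following cases:
\begin{itemize}
\item[\rm(a)] $w=|p'(\xi_1)-p'(\xi_2)|^{1/2}$ and $\gamma=b$;
\item[\rm(b)] $w=\omega(\xi_1+\xi_2)$ and $\frac14<\gamma\le b$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
B_{w,\gamma}(f,g)^2\le J\cdot(f^2*g^2),\qquad
J(\xi,\tau)=\int_{\R^2}\frac{w^2\,d\xi_1d\tau_1}
{\jb{\lambda_1}^{2b}\jb{\lambda_2}^{2\gamma}}.
\]
It therefore suffices to bound $J$ uniformly for $\xi\ne0$. Put
$\xi_1=\frac\xi2+y$ and $\xi_2=\frac\xi2-y$. Then
$-(\lambda_1+\lambda_2)$ does not depend on $\tau_1$, and equals
\[
P(y)=p(\tfrac\xi2+y)+p(\tfrac\xi2-y)-\tau=-5\beta\xi\,(y^4+Ay^2+D),
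\qquad A=\frac{\xi^2}2-\frac{3\alpha}{5\beta},
\]
with a real constant $D=D(\xi,\tau)$. Squaring \eqref{swap} for $r=2$ and
integrating in $\tau_1$, we get
\[
J\lesssim\int_\R\frac{w^2\,dy}{\jb{P(y)}^{2\gamma}}.
\]

(a) Here $w^2=|P'(y)|$. The polynomial $P$ has at most four intervals of
monotonicity, so $J\lesssim4\int_\R\jb{t}^{-2b}dt\lesssim1$.

(b) Write $y^4+Ay^2+D=(y^2-z_1^2)(y^2-z_2^2)$ with $z_1,z_2$ complex. Since
$z_1^2+z_2^2=-A$, we may assume ${\rm Re}(z_1^2)\le-A/2$. Let $d(y)$ be the
distance from $y$ to the set $\{\pm{\rm Re}\,z_1,\pm{\rm Re}\,z_2\}$. Both
factors have modulus at least $d(y)^2$. The first also has modulus at least
$A/2$, and $A\ge\frac25\xi^2$ when $|\xi|\ge R$. Hence
\[
|P(y)|\gtrsim|\xi|\,d(y)^4\quad\hbox{for all }\xi,\qquad
|P(y)|\gtrsim|\xi|^3d(y)^2\quad\hbox{for }|\xi|\ge R.
\]
For $\kappa>0$ and $\nu\in\{2,4\}$ we have $2\gamma\nu>1$, and so
\[
\int_\R\jb{\kappa\,d(y)^\nu}^{-2\gamma}dy
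\le4\int_\R\jb{\kappa y^\nu}^{-2\gamma}dy\lesssim\kappa^{-1/\nu}.
\]
Thus $J\lesssim\omega(\xi)^2|\xi|^{-1/4}\lesssim1$ for $|\xi|\le R$, and
$J\lesssim\omega(\xi)^2|\xi|^{-3/2}\lesssim1$ for $|\xi|\ge R$.
\end{proof}

\section{Proof of Proposition \ref{bil}}

Let $\rho=\frac{1+5c}2$, so that $\rho\ge\frac54$. We must prove \eqref{dual}
for $q=2$ and $s=-\rho$. For $\{i,j,k\}=\{1,2,3\}$ put
\[
w_k=|p'(\xi_i)-p'(\xi_j)|^{1/2}+\omega(\xi_k).
\]
Since $\omega(\xi_k)=\omega(\xi_i+\xi_j)$, this is the sum of the two weights
of Lemma~\ref{fund} for the pair $(\xi_i,\xi_j)$. We claim that, whenever
$\xi_1+\xi_2+\xi_3=0$,
\begin{equation}\label{point}
|\xi_3|K^\rho\lesssim w_3+|h|^c\min_kw_k.
\end{equation}

(i) If $N\le R$, then
$|\xi_3|K^\rho\lesssim|\xi_3|\lesssim\omega(\xi_3)\le w_3$.

(ii) If $N>R$ and $n\ge N/4$, then $K\lesssim N$ and
$w_k\ge\omega(\xi_k)\gtrsim N^{3/4}$ for every $k$. By Lemma~\ref{alg} and
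$\rho\ge\frac54$,
\[
|h|^cw_k\gtrsim N^{5c+3/4}=N^{2\rho-1/4}\ge N^{1+\rho}\gtrsim|\xi_3|K^\rho.
\]

(iii) Let $N>R$ and $n<N/4$. Up to order and a common sign, the frequencies
are $N$, $-n$ and $n-N$, so any two differ by at least $N/2$. By
Lemma~\ref{alg}, $w_k^2\gtrsim|\xi_k|N^3$ for every $k$. Hence
$w_3\gtrsim|\xi_3|$ and, as $c<\frac12$,
\[
|h|^cw_k\gtrsim n^{c+1/2}N^{4c+3/2}\ge nN^{5c+1}=nN^{2\rho}.
\]
It remains to see that $|\xi_3|K^\rho\lesssim|\xi_3|+nN^{2\rho}$. If
$|\xi_3|=n$, this follows from $K\lesssim N^2$. Otherwise
$|\xi_3|\ge\frac34N$, so $K\lesssim\jb{n}$ and
$|\xi_3|K^\rho\lesssim|\xi_3|+Nn^\rho\le|\xi_3|+nN^\rho$. This proves
\eqref{point}.

\vspace{.1in}
On $\Gamma_3$ we have $|h|=|\lambda_1+\lambda_2+\lambda_3|$. Therefore
\eqref{point} and \eqref{swap} give
\[
\frac{|\xi_3|K^\rho}{\jb{\lambda_1}^b\jb{\lambda_2}^b\jb{\lambda_3}^c}
\lesssim\frac{w_1}{\jb{\lambda_2}^b\jb{\lambda_3}^b}
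+\frac{w_2}{\jb{\lambda_1}^b\jb{\lambda_3}^b}
+\frac{w_3}{\jb{\lambda_1}^b\jb{\lambda_2}^b}.
\]
The $k$th term contributes
\[
\int_{\R^2}B_{w_k,b}(f_i,f_j)(\xi,\tau)\,f_k(-\xi,-\tau)\,d\xi\,d\tau
\]
to the left side of \eqref{dual}. By the Cauchy--Schwarz inequality and the
two parts of Lemma~\ref{fund}, this is
$\lesssim\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}$. Proposition~\ref{bil}, and
with it Theorem~\ref{major}, is proved. \qed

\section{A trilinear estimate and the modified Kawahara equation}

For the cubic equation we need only part (b) of Lemma~\ref{fund}.

\begin{lemma}\label{tri}
Let $\frac14<c<\frac12<b$ and $s\ge-\frac14$. Then
\[
\|\partial_x(u_1u_2u_3)\|_{X_{s,-c}}
\lesssim\|u_1\|_{X_{s,b}}\|u_2\|_{X_{s,b}}\|u_3\|_{X_{s,b}}.
\]
\end{lemma}

\begin{proof}
We prove \eqref{dual} for $q=3$ and $s=-\frac14$. On $\Gamma_4$ let
\[
M=\max_{i\ne j}|\xi_i+\xi_j|=\max_{1\le j\le3}|\xi_j+\xi_4|.
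\]
The identity $2\xi_i=\sum_{j\ne i}(\xi_i+\xi_j)$ shows that
$|\xi_i|\le\frac32M$ for every $i$. Since $x\jb{x}^{-1/4}$ increases for
$x\ge0$, it follows that
\[
|\xi_4|K^{1/4}\lesssim M\jb{M}^{-1/4}\jb{M}^{3/4}=\omega(M)^2
\le\sum_{j=1}^3\omega(\xi_j+\xi_4)^2.
\]
By symmetry in the indices $1,2,3$, it suffices to consider the term
$\omega(\xi_3+\xi_4)^2=\omega(\xi_1+\xi_2)\,\omega(\xi_3+\xi_4)$. Its
contribution to the left side of \eqref{dual} is
\[
\int_{\R^2}B_{\omega,b}(f_1,f_2)(\xi,\tau)\,
B_{\omega,c}(f_3,f_4)(-\xi,-\tau)\,d\xi\,d\tau,
\]
where the subscript $\omega$ denotes the weight of Lemma~\ref{fund}(b). By
that lemma and the Cauchy--Schwarz inequality, this is
$\lesssim\prod_{j=1}^4\|f_j\|_{L^2}$.
\end{proof}

Theorem~\ref{major2} follows from Lemmas~\ref{tri} and~\ref{contr} with
$c=\frac3{10}$ and $b=\frac35$.

\end{document}
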